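# A 15/4-approximation for Santa Claus and Matroid Max-Min Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 15/4-approximation for the restricted Santa Claus problem. The best previous ratio was 4+ε (Cheng and Mao, 2019). The algorithm also solves the Matroid Max-Min Allocation problem of Davies, Rothvoss and Zhang with the same ratio. In addition, we improve their rounding guarantee for the compact LP from (1/5−ε)T − p_max/5 to (1/3−ε)T − p_max/3.

## 1. Introduction

In *Matroid Max-Min Allocation* [DRZ] we are given:

- a matroid $M$ on a set $X$, by an independence oracle;
- a set $W$ of items with values $p_j>0$;
- for each $i\in X$, a set $\Gamma(i)\subseteq W$ of items that $i$ may receive.

We must choose a basis and give disjoint sets of items to its elements, maximizing the smallest value received. The (restricted) *Santa Claus problem* [BS] is the case of the free matroid.

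The compact relaxation $\mathrm{LP}(T)$ of [DRZ] asks for $x$ in the base polytope and numbers $y_{ij}$, $j\in\Gamma(i)$, with
$$\sum_j p_jy_{ij}\ge Tx_i,\qquad \sum_i y_{ij}\le 1,\qquad 0\le y_{ij}\le x_i .$$

**Previous results.** Davies, Rothvoss and Zhang [DRZ] round $\mathrm{LP}(T)$ to a solution of value $(\frac15-\varepsilon)T-\frac15p_{\max}$. They deduce a $(6+\varepsilon)$-approximation for Santa Claus, improving the ratio 12.33 of [AKS]. The best known polynomial-time ratio is $4+\varepsilon$, due to Cheng and Mao [CM19]; see Table 1 of [BH]. For a polymatroid generalization, Bamas et al. [BLMRS] obtain $8+\varepsilon$, and $4+\varepsilon$ when there are two values. A ratio below 2 is NP-hard [BD].

The integrality gap of the configuration LP has been bounded by 4 [AFS], 3.834 [JR, CM18], 3.808 [CM19], 3.534 [HS] and 3.4 [BH]. These proofs do not find an allocation in polynomial time.

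**New results.**

**Theorem 1.** Matroid Max-Min Allocation, and in particular Santa Claus, has a deterministic polynomial-time $15/4$-approximation.

**Theorem 2.** Fix $\varepsilon>0$. If $\mathrm{LP}(T)$ is feasible, a solution of value at least $(\frac13-\varepsilon)T-\frac13p_{\max}$ can be found in polynomial time.

Through the reduction in [DRZ, Section 3], Theorem 2 also proves the ratio $4+\varepsilon$ against the compact LP. That ratio was claimed in the first version of [DRZ] and later withdrawn. We do not improve the non-constructive bound 3.4, and the degree of our running time is a very large constant.

**Ideas and credit.** As in Haxell's argument [H, AFS], we collect *conflicts*, which are pairs of intersecting bundles. The obstacle is a conflict $a=\{u,v\}$, $b=\{v,u'\}$ of three large items. Boehmer and Huang [BH] isolate the same obstacle and treat it topologically.

We instead look for two further bundles $e\ni u$ and $e'\ni u'$. If they do not exist, the LP pays for the excess weight of the conflict. If they exist, we free their items recursively. Then either the solution grows, or $e$ can replace $b$ and make room for $e'$. A potential defined by matroid ranks controls the running time.

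We also use the matroid viewpoint of [DRZ], the lazy updates of [AKS], capped item weights as in [JR, CM18], and a variant of the limited blocking of [CM19].

## 2. Setup

### 2.1 Two rounding problems

Let $r$ be the rank function. A *fractional solution* is a list of *configurations* $C$. Each has an owner $i\in X$, a mass $x_C>0$, and a vector $y_C\in[0,1]^W$ supported on $\Gamma(i)$. We require:

- the total mass is $r(X)$;
- the mass owned by any flat $L$ is at most $r(L)$;
- every item $j$ has *load* $\sum_Cx_Cy_C(j)\le1$.

For item weights $w$, write $w(C\cap F)=\sum_{j\in F}w_jy_C(j)$. We will find a solution of value at least 1 in each of two settings.

**Setting A.** All $p_j<1$, and every configuration is a set with $p(C)\ge3.749$. Put
$$w_j=\min(p_j,\,0.876),\quad \eta=10^{-4},\quad \Theta_0=2.5,\quad \Theta=\Theta_0+\eta,\quad \nu=0.147 .$$

**Setting B.** Here $\eta\in(0,\frac14)$ is a constant, $p_{\max}$ is bounded by a constant, and every configuration has $\sum_jp_jy_C(j)\ge3+p_{\max}+5\eta$. Put
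$$w_j=p_j,\quad \Theta_0=2+p_{\max}+2\eta,\quad \Theta=\Theta_0+\eta,\quad \nu=1-\Theta_0/\Theta .$$

In both settings let $\zeta=1-\Theta_0/\Theta$. Then $0<\zeta\le\nu$ and $(1-\nu)\Theta\ge2+2\eta$.

**Theorem 1 reduces to Setting A.** By binary search and scaling, it suffices to find a solution of value 1 or to certify $\mathrm{OPT}<3.75$.

Call an item *fat* if $p_j\ge1$. Let $M_f$ be the transversal matroid of the subsets of $X$ that can be matched to fat items, and let $M'=(M^*\vee M_f)^*$. A set $S$ spans $M'$ exactly when $S\cup I$ spans $M$ for some matchable $I$. The matroid union algorithm provides an oracle for $M'$ and finds such an $I$.

Replace $M$ by $M'$ and delete the fat items. A solution of value 1 for the new instance extends to one for the old instance. If the old optimum is at least 3.75, so is the new one.

Round the values down to multiples of $1/(1000|W|)$, and allow as configurations the sets of rounded value at least 3.749. These include all sets of true value at least 3.75. They are the source–sink paths of the usual knapsack dynamic program, which has polynomial size. So the ellipsoid method and flow decomposition either give a fractional solution with polynomially many configurations or certify $\mathrm{OPT}<3.75$. From then on we use the true values.

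**Theorem 2 reduces to Setting B.** We may assume that the claimed value is positive. Scale so that $(T-p_{\max})/3-\varepsilon T/2=1$. Then $p_{\max}\le T\le2/\varepsilon$ and $T\ge3+p_{\max}+4.5\varepsilon$. Take $\eta=\varepsilon/2$. Give each $i$ with $x_i>0$ one configuration, with mass $x_i$ and vector $(y_{ij}/x_i)_j$.

### 2.2 Bundles and conflicts

A *bundle* consists of an owner $i$ and an inclusion-minimal subset of $\Gamma(i)$ of value at least 1. Disjointness of bundles refers to their items. Rank and span refer to their owners, and bundles with the same owner are parallel. A *packing* is an independent set of disjoint bundles. We write $W(\cdot)$ for the set of items in a collection of bundles.

A *conflict* $K$ is a pair of intersecting bundles, and $w(K)$ is the weight of their union. It is *expensive* if $w(K)>\Theta_0$. Its *excess* is then $\xi_K=w(K)-\Theta_0$, and we put $d_K=0.252-\xi_K+2\eta$.

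**Lemma 3.**

(a) Every bundle has weight at most $\Theta_0$.

(b) If the owner $i$ of $C$ has $p(\Gamma(i)\setminus F)<1+2\eta$, then $w(C\cap F)\ge\Theta$.

(c) Expensive conflicts occur only in Setting A. They have the form $\{u,v\},\{v,u'\}$ with three distinct items. We have $\xi_K\le0.128$, and each of the three items $j$ satisfies
$$w_j\ge0.748+\xi_K,\qquad \xi_K\le\nu w_j,\qquad p_j+d_K\ge1+2\eta .$$

(d) Let $\emptyset\ne S\subseteq C\cap F$. Suppose each $j\in S$ lies in an expensive conflict $K(j)$ with $p(C\setminus F)<3d_{K(j)}$. Then $w(C\cap F)-\sum_{j\in S}\xi_{K(j)}\ge\Theta$.

*Proof.* Every proper subset of a bundle has value below 1. This gives (a).

Part (b) is immediate in Setting B. In Setting A, three items of weight 0.876 already weigh more than $\Theta$. If $C\cap F$ has at most two such items, its weight is at least $3.749-1-2\eta-2(0.124)>\Theta$.

For (c), let $j$ be a least valuable item of a conflict $\{a,b\}$, say $j\in a$. Then
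$$p(a\cup b)=p(a-j)+p_j+p(b\setminus a)<2+p_j .$$
So an expensive conflict requires Setting A and $p_j>\frac12$. Both bundles then have two items, and they share exactly one. The inequalities follow because each weight is at most 0.876 and $0.128/0.876<\nu$.

For (d), suppose first that $C\cap F$ has four items of weight at least 0.748. By (c), each still contributes at least 0.748 after the subtraction, which suffices. Otherwise $|S|\le3$, and at most three items have $p_j>w_j$. If $\xi$ is the largest of the excesses, then
$$w(C\cap F)\ge3.749-3(0.2522-\xi)-3(0.124)>\Theta+3\xi .\qquad\square$$

### 2.3 The augmentation procedure

For $F\subseteq W$ define
$$\kappa(F)=\sum_Cx_C\min\{1,\;w(C\cap F)/\Theta\}.$$
This function is monotone. Since loads are at most 1, it satisfies $\kappa(F\cup G)\le\kappa(F)+w(G)/\Theta$. If a packing $Z$ avoids $F$, its *deficiency* is
$$\Delta(Z,F)=r(X)-|Z|-\kappa(F).$$

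**Proposition 4.** There is a polynomial-time procedure $\mathrm{Augment}(Z,F)$ with the following guarantee. If $D=\Delta(Z,F)\ge1$, it returns a packing that avoids $F$, spans $Z$, and has size at least $|Z|+\nu D/2$.

Repeated calls with $F=\emptyset$ produce a packing of size $r(X)$. So Proposition 4 implies both theorems.

The rest of the paper proves it. Fix $Z$, $F$, $D$, and let $c=\zeta/8$. Every recursive call will have deficiency at least $(1+c)D$. Deficiencies are at most $r(X)$, so by downward induction we may assume that recursive calls return what is promised.

## 3. Conflict systems

We use submodular minimization and the following standard case of matroid intersection [S, Chapter 41].

**Rado's theorem, algorithmic form.** Let $E_1,\dots,E_N$ be disjoint parts in a matroid, with capacities $c_1,\dots,c_N$. Call an independent subset of their union *feasible* if it respects the capacities. The maximum size of a feasible set is
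$$\min_{J}\Big(r\big(\textstyle\bigcup_{i\in J}E_i\big)+\sum_{i\notin J}c_i\Big).$$
If a feasible set $I$ is not maximum, a shortest augmenting path gives a feasible set of size $|I|+1$ that spans $I$. It adds one element to a non-full part, and otherwise only exchanges elements within full parts.

A *system* $(Y,\mathcal K)$ consists of a packing $Y$, called the *core*, and a set $\mathcal K$ of conflicts. In each conflict one bundle is *marked*. We require that:

- the item sets of the core bundles and of the conflicts are pairwise disjoint and avoid $F$;
- $Y$ together with the marked bundles spans $Z$.

A conflict *lies in* a flat if both its bundles do. For $0\le\sigma\le1$ define
$$\varphi_\sigma(L)=r(L)+(1+\sigma)\,\#\{K\in\mathcal K: K\text{ does not lie in }L\},\qquad g_\sigma=\min_{\text{flats }L\supseteq Y}\varphi_\sigma(L).$$
The *surplus* $s(J)$ of $J\subseteq\mathcal K$ is the rank in $M/Y$ of all bundles of $J$, minus $|J|$. The function $s$ is submodular, and
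$$g_\sigma=|Y|+|\mathcal K|+\min_{J\subseteq\mathcal K}\big(s(J)+\sigma|\mathcal K\setminus J|\big).\tag{1}$$

Apply Rado's theorem in $M/Y$, starting from a maximal independent set of marked bundles. It yields a packing of size $g_0$ that avoids $F$ and spans $Z$. Our goal is therefore $g_0\ge|Z|+\nu D/2$. We measure progress by the potential
$$\Phi=5g_0+\sum_{i\ge0}2^{-i}g_{2^{-i}} .$$

We need four operations on systems.

**Reduction.** A system is *reduced* if $s(J)\ge1$ for all nonempty $J$. To reduce a system, take the maximal minimizer $J$ of $s$. By Rado's theorem, some independent choice of at most one bundle per conflict of $J$ spans all bundles of $J$ in $M/Y$. Add this choice to the core and delete $J$.

The new surplus of a nonempty set $J'$ is $s(J\cup J')-s(J)\ge1$. No $g_\sigma$ decreases, because $\varphi_\sigma$ is unchanged on flats containing the new core.

**Lemma 5 (truncation).** Suppose the marked bundles are independent in $M/Y$, and let $\ell\ge1$ be an integer. We can delete some conflicts, moving their marked bundles to the core, so that:

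1. exactly $\ell(g_{1/\ell}-g_0)$ conflicts remain;
2. $s(J)\ge|J|/\ell$ for every set $J$ of remaining conflicts;
3. $g_0$ is unchanged, and none of $g_1,g_{1/2},g_{1/3},\dots,g_{1/\ell}$ decreases.

*Proof.* For $h=1,\dots,\ell$, consider the direct sum of $h$ copies of $M/Y$. Each conflict gives a part of capacity $h+1$, consisting of the $2h$ copies of its bundles. By Rado's theorem, a maximum feasible set has size $h(g_{1/h}-|Y|)$.

Build such sets $I_h$ in turn, starting from $I_0=\emptyset$. To obtain $I_h$, add to $I_{h-1}$ all marked bundles in the new copy, and then augment. Full parts stay full throughout. So a part that is not full in $I_\ell$ contains, in every $I_h$, exactly the $h$ copies of its marked bundle.

Delete the conflicts of these parts and move their marked bundles to the core. The number of remaining conflicts is $|I_\ell|-\ell|\mathcal K|$, which gives 1. The rest of each $I_h$ is feasible for the new system, and $g_0=|Y|+|\mathcal K|$ both before and after. This gives 3. The rest of $I_\ell$ fills every remaining part, so $\ell(s(J)+|J|)\ge(\ell+1)|J|$. This gives 2. $\square$

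In a reduced system every single conflict has surplus 1. By submodularity, the union of two intersecting sets of surplus 1 has surplus 1. Hence the maximal sets of surplus 1 partition $\mathcal K$. We call them *trees*. They can be computed by submodular minimization.

**Lemma 6 (substitution).** Let the system be reduced, and take all ranks and spans in $M/Y$. Let $P$ be a set of conflicts, each belonging to a tree whose marked bundles are independent. For each $K\in P$, with marked bundle $b_K$, let $e_K$ be a bundle that is not a loop and satisfies
$$r\big(\text{bundles of }J,\ b_K,\ e_K\big)\le|J|+1\quad\text{for some }J\subseteq\mathcal K-K.\tag{2}$$
Then replacing $b_K$ by $e_K$ for all $K\in P$ decreases no $g_\sigma$. Moreover, the marks can be rechosen without changing their span.

*Proof.* Let $L(J)$ be the span of the marked bundles of $J$. Say that $J$ *hangs from* $K$ if $K\in J$, $J$ is contained in the tree of $K$, and every conflict of $J-K$ lies in $L(J)$.

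Sets hanging from $K$ are closed under union. Let $J_K$ be the largest one and let $L_K=L(J_K)$. We find $J_K$ by starting from the tree and repeatedly discarding conflicts that violate the condition.

For $J$ as in (2), the set $J+K$ has surplus 1, so it is contained in the tree of $K$. Its $|J|+1$ marked bundles are independent, so they span all bundles in (2). Hence $J+K$ hangs from $K$, and $e_K\in L_K$.

Next we show that the sets $J_K$, $K\in P$, are laminar. Let $K\ne K'$ belong to the same tree.

- If $K'\in J_K$, then $J_K\cup J_{K'}$ hangs from $K$, so $J_{K'}\subseteq J_K$. Also $K\notin J_{K'}$, since otherwise all of $J_K$ would lie in $L_K$, giving $s(J_K)=0$.
- If $K'\notin J_K$ and $K\notin J_{K'}$, put $J=J_K\cap J_{K'}$. Every conflict of $J$ lies in $L_K\cap L_{K'}$, which equals $L(J)$ because the marks are independent. So $s(J)=0$ and $J=\emptyset$.

Process the conflicts $K\in P$ in order of increasing $|J_K|$. We maintain that the system is reduced and that, for every unprocessed $K$:

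- $b_K$ is marked, and the marks of $J_K$ form a basis of $L_K$;
- all conflicts of $J_K-K$ lie in $L_K$.

To process $K$, apply Rado's theorem to the part $\{e_K\}$ and the conflicts of $J_K-K$. An independent transversal exists because the system is reduced and $e_K$ is not a loop. This transversal is a basis of $L_K$. Replace $b_K$ by $e_K$ and use the transversal as the marks of $J_K$. For an unprocessed $K'$, the set $J_K$ is disjoint from $J_{K'}$ or contained in $J_{K'}-K'$. So the two listed properties persist.

It remains to compare surpluses before and after this step. Let $K\in J\subseteq\mathcal K$, and let $L$ be the span of the bundles of $J$ after the step. The flat $L\cap L_K$ contains $e_K$ and the conflicts of $(J\cap J_K)-K$, so its rank is at least $|J\cap J_K|$. Thus
$$r(L\cup L_K)\le r(L)+|J_K\setminus J| .$$
The set $L\cup L_K$ contains all old bundles of $J\cup J_K$. Therefore $s_{\rm new}(J)\ge s_{\rm old}(J\cup J_K)$. The system stays reduced, and by (1) no $g_\sigma$ decreases. $\square$

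**Insertion.** Let $A$ be a set of disjoint bundles that avoid $F$. Suppose each $e'\in A$ is of one of the three types below, and no core bundle or conflict is met by two members of $A$. We *insert* $A$ as follows.

1. If $e'$ meets exactly one core bundle $h$ and no conflict, remove $h$ from the core and create the conflict $\{e',h\}$ with $h$ marked.
2. If $e'$ meets nothing in the system, add it to the core.
3. If $e'$ meets only the bundle $e$ of a conflict $\{a,e\}$, and $e'$ and $e$ have the same owner, delete this conflict and add $a$ and $e'$ to the core.

Finally, replace the core by a maximal independent subset. The result is a system.

**Lemma 7 (insertion).** With $Y$ and $\varphi_\sigma$ referring to the old system,
$$g_\sigma^{\rm new}\ge\min_{L\supseteq Y}\big(\varphi_\sigma(L)+\sigma|A\setminus L|\big).$$

*Proof.* Let $L'$ be a flat containing the new core, and let $o$ be the number of newly created conflicts that do not lie in $L'$. Put $L=\operatorname{span}(L'\cup Y)$. Then $r(L)\le r(L')+o$ and $|A\setminus L|\le o$. Every deleted conflict lies in $L'$. Hence $\varphi_\sigma(L)+\sigma|A\setminus L|\le\varphi^{\rm new}_\sigma(L')$. $\square$

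## 4. A round of the procedure

Choose constants $1\gg\delta_1\gg\delta_2\gg\delta_3\gg\delta_4>0$, each sufficiently small in terms of the earlier ones and of the setting. Until Section 7, the constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on the $\delta_i$.

Augment starts with the system $(Z,\emptyset)$. It performs rounds until $g_0\ge|Z|+\nu D/2$. A round consists of a preparation (§4.1), a request phase (§4.2–4.3), and an update (Section 6).

### 4.1 Preparation

Reduce the system. This leaves $g_0$ unchanged. By Rado's theorem, rechoose the marks so that they are independent in $M/Y$ and span the old marks. Put
$$N_i=2^i(g_{2^{-i}}-g_0),\qquad\text{so that}\qquad\Phi=7g_0+\sum_{i\ge0}4^{-i}N_i .$$
By (1), $0\le N_i\le|\mathcal K|$, with $N_i=|\mathcal K|$ once $2^i\ge|\mathcal K|$. Choose $k\ge0$ maximizing $(N_k+D)(1+\delta_4)^{-k}$. Then $2^k\le2|\mathcal K|+1$. Set
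$$\theta=2^{-k},\qquad N=N_k,\qquad n=N+D .$$
By the choice of $k$,
$$N_i+D\le(1+\delta_4)^{i-k}\,n\quad\text{for all }i\ge0.\tag{3}$$

Apply Lemma 5 with $\ell=2^k$. No $N_i$ with $i\le k$ decreases, and every $N_i$ with $i>k$ becomes $N$. So $\Phi$ drops by at most
$$\theta^2n\sum_{j\ge1}4^{-j}\big((1+\delta_4)^j-1\big)\le\delta_4\theta^2n.\tag{4}$$

Call the result the *prepared system*, and let $Y_0$ be its core. It has $N$ conflicts, its marks are independent in $M/Y_0$, and
$$s(J)\ge\theta|J|\ \text{ for all }J,\qquad g_\sigma=|Y_0|+(1+\sigma)N\ \text{ for }\sigma\le\theta.\tag{5}$$

Let $F_0$ be the union of $F$ and the items of these conflicts. During the request phase the conflicts and their marks stay fixed. The core $Y$ changes, but it always avoids $F_0$ and spans $Y_0$.

### 4.2 Requests

Requests are created one at a time, in *batches* of size $\lceil\delta_2n\rceil$. Each request names one or two elements of $X$, *reserves* a set of items, and has a *spare* item. We use the following notation.

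- $Q$ is the set of all items reserved in this round.
- A core bundle $h$ is *heavy* if $p(h\cap Q)\ge\delta_1$. It is *charged* to the request whose creation made it heavy. $H$ is the set of heavy bundles in the current core.
- $F^*$ is the union of $F_0$, $Q$, $W(H)$ and the spare items of the batch under construction.
- An element is *useful* if it is not spanned by $Y$ together with the elements named in the batch under construction. A configuration is useful if its owner is.

There are two kinds of request.

A **plain request** names a useful element $i'$. It takes a minimal set $R'\subseteq\Gamma(i')\setminus F^*$ of value at least $1+2\eta$ and a spare item $f\in R'$. It reserves $R'-f$.

A **pendant request** belongs to an expensive conflict $K$ that has no request yet in this round. Write the bundles of $K$ as $a_K=\{u,v\}$ and $b_K=\{v,u'\}$, where $b_K$ is marked. The request names useful elements $i,i'$ with $u\in\Gamma(i)$ and $u'\in\Gamma(i')$. It takes minimal sets
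$$R\subseteq\Gamma(i)\setminus F^*,\qquad R'\subseteq\Gamma(i')\setminus F^*$$
of value at least $d_K$. We require either $R\cap R'=\emptyset$ or $(i,R)=(i',R')$. In the second case the request is a *twin*. The request chooses a spare item $f\in R'$ and reserves $R\cup(R'-f)$.

By minimality, $R$ is a single item or has value below $2d_K$. In both cases $p(R)<1$ and $w(R)\le0.876$.

Call a configuration $C$ *open for $K$* if it is useful and $p(C\setminus F^*)\ge3d_K$. For $j\in\{u,u'\}$, let $\mu_K(j)$ be the mass of the configurations that contain $j$ and are open for $K$.

**Lemma 8.** If an expensive conflict $K$ has no request and $\mu_K(u)+\mu_K(u')>1$, then a pendant request for $K$ can be found in polynomial time.

*Proof.* Loads are at most 1, so there are open configurations through $u$ and through $u'$. An open configuration containing both gives a twin request. Suppose there is none.

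Call an item outside $F^*$ *large* if its value is at least $d_K$. Consider open configurations $C\ni u$ and $C'\ni u'$.

If $C$ has no large item, a minimal $R\subseteq C\setminus F^*$ of value at least $d_K$ has value below $2d_K$. Then $C'\setminus(F^*\cup R)$ contains a suitable $R'$. The case where $C'$ has no large item is symmetric. If we can pick distinct large items from $C$ and $C'$, they serve as $R$ and $R'$.

If no pair gives a request in these ways, then all open configurations through $u$ or $u'$ contain one common large item. Its load would exceed 1, a contradiction. $\square$

### 4.3 The request phase

Alternate between the following two steps, beginning with the first.

**Clear.** Let $B$ be the set of core bundles that meet $Q$. Put
$$F'=F_0\cup Q\cup W(B),\qquad\Delta'=\Delta(Y\setminus B,F').$$
While $\Delta'\ge D+cn$, do the following.

1. Call $\mathrm{Augment}(Y\setminus B,F')$.
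2. Extend the returned packing by a maximal subset of $B$ that keeps it independent. Make this the new core $Y$. It is a packing that avoids $F_0$ and spans the old core.
3. If $|Y|\ge|Y_0|+\delta_3\theta n$, end the whole round (*early exit*). Otherwise recompute $B$, $F'$ and $\Delta'$.

**Add a batch.** If at least $10n/\nu$ requests exist, end the phase (*full*). Otherwise build a new batch from plain requests and from pendant requests supplied by Lemma 8. If neither is available before the batch is complete, end the phase (*stuck*).

Since $n\ge1$, there are $O(n)$ requests and $O(1/\delta_2)$ batches. An unfinished batch has fewer than $\delta_2n$ requests. Each request reserves value less than 2. Bundles returned by recursive calls avoid $Q$, so every heavy bundle is charged to exactly one request.

The round began with $|Y_0|+N=g_0<|Z|+\nu D/2$. So, as long as there has been no early exit,
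$$D_1:=r(X)-|Y|-N-\kappa(F)\ge(1-\nu/2)D-\delta_3n.\tag{6}$$
By Lemma 3(a), the items of one bundle raise $\kappa$ by at most $1-\zeta$. Also $w(F_0\setminus F)+w(Q)=O(n)$. Hence
$$\Delta'\ge\zeta|B|-O(n).\tag{7}$$

**Lemma 9.** For every $d$, one Clear step makes $O(1)$ calls with deficiency in $[d,2d]$.

*Proof.* Consider the quantity $|Y_0|+n-|Y\setminus B|$. Before each call it is positive and at most $n+|B|$. This is $O(\Delta')$, by (7) and $\Delta'\ge cn$. The call lowers the quantity by at least $\nu\Delta'/2$. $\square$

## 5. Many requests are cleared

Call a request *done* if its reserved items that lie in core bundles have total value at most $\eta$.

**Lemma 10.** If the phase ends full or stuck, at least $cn/2$ requests in complete batches are done.

*Proof.* The quantities $B$ and $\Delta'$ refer to the end of the last Clear step. All others refer to the end of the phase, including the unfinished batch if there is one. Let $m_0$ be the number of requests to which no bundle of $H$ is charged. We first show $m_0\ge cn$ by estimating
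$$\Delta^*=r(X)-|Y|+|H|-\kappa(F^*)$$
from both sides.

*Upper bound.* The items of each bundle of $B\setminus H$ raise $\kappa$ by less than 1. Therefore
$$D+cn>\Delta'\ge r(X)-|Y|+|H\cap B|-\kappa(F^*).$$
Bundles of $H\setminus B$ meet only reserved items of the unfinished batch. So there are at most $2\delta_2n/\delta_1\le cn$ of them. Hence
$$\Delta^*\le D+2cn.\tag{8}$$

*Costs.* Consider a request with reserved set $S$ and with $\ell$ bundles of $H$ charged to it. Define its *cost* as the weight of the union of $S$ and these bundles, plus $\xi_K$ if it is a pendant request for $K$.

Each charged bundle meets $S$, so it has value below 1 outside $S$. A plain request thus costs at most $1+2\eta+\ell$. A pendant request costs at most
$$0.876+d_K+\xi_K+\ell=1.1282+\ell .$$
We have $(1-\nu)\Theta\ge2+2\eta$ in both settings, and $(1-\nu)\Theta>2.1282$ in Setting A. So the cost is at most $(1-\nu)\Theta\ell$ if $\ell\ge1$, and at most $\Theta$ if $\ell=0$. Therefore
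$$\text{total cost}\le\Theta\big((1-\nu)|H|+m_0\big).\tag{9}$$

*The phase ends full.* Every conflict weighs at most $2\Theta$, and $|H|\ge10n/\nu-m_0$. By (6) and (9),
$$\Delta^*\ge D_1-N+\nu|H|-m_0\ge8n-2m_0 .$$
Together with (8), this gives $m_0\ge3n$.

*The phase ends stuck.* Put $G=F^*\setminus F$, and let $U$ be the set of expensive conflicts without a request. For a configuration $C$, let $\pi_C$ be the sum of $\xi_K$ over all pairs $(K,j)$ such that:

- $K\in U$, and $C$ is not open for $K$;
- $j$ is one of the two items $u,u'$ of $K$, and $j\in C$.

By Lemma 3(c), $\pi_C\le\nu\,w(C\cap G)$.

Put $\lambda_C=1$ if $C$ is useful and $\lambda_C=1-\nu$ otherwise. We claim that
$$\lambda_C\min\{\Theta,w(C\cap F^*)\}\le\min\{\Theta,w(C\cap F)\}+w(C\cap G)-\pi_C.\tag{10}$$

If $C$ is not useful, this follows from the bound on $\pi_C$. Suppose $C$ is useful. No plain request is available, so Lemma 3(b) gives $w(C\cap F^*)\ge\Theta$. The left side is therefore $\Theta$. If $w(C\cap F)\ge\Theta$, the claim is clear. Otherwise the right side equals $w(C\cap F^*)-\pi_C$. This is at least $\Theta$, by Lemma 3(b) if $\pi_C=0$ and by Lemma 3(d) if $\pi_C>0$. This proves (10).

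Now consider the contribution of an item $j\in G$ to $\sum_Cx_C(w(C\cap G)-\pi_C)$. It is always at most $w_j$. If $j$ is the item $u$ or $u'$ of some $K\in U$, it equals
$$\mathrm{load}(j)\,(w_j-\xi_K)+\xi_K\,\mu_K(j)\le w_j-\xi_K\big(1-\mu_K(j)\big).$$
Since the phase is stuck, Lemma 8 gives $\mu_K(u)+\mu_K(u')\le1$. Hence
$$\sum_Cx_C\big(w(C\cap G)-\pi_C\big)\le w(G)-\sum_{K\in U}\xi_K\le\Theta_0N+\text{total cost}+O(\delta_2n).$$
Here the excesses of conflicts outside $U$ are included in the costs, and the last term covers the spare items of the unfinished batch.

The useful configurations have mass at least $r(X)-|Y|-2\delta_2n$. Multiply (10) by $x_C/\Theta$, sum over $C$, and apply (9). This gives
$$(1-\nu)\kappa(F^*)+\nu\big(r(X)-|Y|\big)\le\kappa(F)+(1-\zeta)N+(1-\nu)|H|+m_0+O(\delta_2n).$$
Rearranging,
$$(1-\nu)\Delta^*\ge D_1+\zeta N-m_0-O(\delta_2n).$$
By (6), (8) and $8c=\zeta\le\nu$,
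$$m_0\ge\tfrac\nu2D+\zeta N-2cn-O(\delta_2n)\ge cn .$$

*Small overlaps.* By (7) and $\Delta'<D+cn$, we have $|B|=O(n)$. Fix $h\in B$, and consider its items reserved by requests to which $h$ is not charged. Their total value is below $\delta_1$, because later requests avoid $h$ once it is heavy.

So, among the requests counted by $m_0$ that lie in complete batches, at most $\delta_1|B|/\eta=O(\delta_1n)$ are not done. Fewer than $\delta_2n$ requests lie in an unfinished batch. The lemma follows. $\square$

## 6. The update

**Lemma 11.** The round can be completed in polynomial time so that $\Phi$ exceeds its value for the prepared system by at least $\delta_3\theta^2n$.

*Proof.* Let $q=|Y|-|Y_0|$ at the end of the request phase. Since $Y$ spans $Y_0$, no $g_\sigma$ has decreased during this phase.

*Early exit.* Here $q\ge\delta_3\theta n$. A flat containing $Y$ has rank $|Y_0|+z$ with $z\ge q$. By (5), at most $z/(1+\theta)$ conflicts lie in it. So $g_0$ has grown by at least $\theta q/2$, which suffices.

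Otherwise $q<\delta_3\theta n$, and we proceed in three steps.

**Step 1: choose new bundles.** By Lemma 10, some batch contains $\Omega(\delta_2n)$ done requests that are all plain or all pendant. The spare items of a batch are distinct, and a core bundle contains only $O(1)$ items of value above $\eta$. So we can keep a set $P$ of $\Omega(\delta_2n)$ of these requests such that no core bundle contains two of their spare items of value above $\eta$.

Call an item *free* if it lies in no core bundle. For each request in $P$, choose a bundle $e'$ with owner $i'$ from the following items:

- the free items of $R'$ that this request reserved;
- the spare item, if its value exceeds $\eta$ and the request is not a twin;
- the item $u'$, if the request is pendant.

We omitted value at most $2\eta$ from $R'$. So these items have value at least 1, using Lemma 3(c) in the pendant case.

For a pendant request for $K$, also choose a bundle $e_K$ with owner $i$ from $u$ and the free items of $R$. It contains $u$, since $p(R)<1$. Thus $e_K$ meets $a_K$ and no other bundle of the system.

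Bundles chosen for different requests are disjoint, because within a batch no request reserves the spare item of another. For a pendant request that is not a twin, $e_K$ and $e'$ are disjoint too. Each $e'$ meets at most one core bundle, and these core bundles are distinct.

By the definition of "useful", the bundles $e'$ are independent in $M/Y_0$. So are the bundles $e_K$.

If the requests are plain, put $t=0$ and $P'=P$, and go to Step 3.

**Step 2: split or substitute.** Identify pendant requests with their conflicts. To *split* $K\in P$ means to delete $K$ and add $b_K$ and $e_K$ to the core. This is *allowed* if the core stays independent and $g_0$ increases. A split lowers each $g_\sigma$ by at most 2, so an allowed split raises $\Phi$ by at least $5-4=1$.

Reduce the system. Then perform allowed splits as long as possible, reducing after each one. Let $t$ be the number of splits. If $t\ge\delta_3\theta n$, we are finished. So assume $t<\delta_3\theta n$.

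Let $Y_1$ be the current core. By (1), every surviving $K\in P$ satisfies (2) in $M/Y_1$, since its split is not allowed. We show that most of them satisfy the other hypotheses of Lemma 6.

Let $J_1$ be the set of conflicts deleted by the reductions in this step. Then
$$|Y_1|\le|Y_0|+q+2t+|J_1| .$$
There remain $N-t-|J_1|$ marked bundles. Together with $Y_1$, they span $Y_0$ and the marks of the prepared system, a set of rank $|Y_0|+N$. So their nullity in $M/Y_1$ is at most $q+t$. Hence at most $q+t$ trees have dependent marks. Let $J_2$ be the union of these trees.

The flat spanned by $Y_1$ and the bundles of $J_2$ has rank at most
$$|Y_0|+|J_1|+|J_2|+2q+3t .$$
All conflicts of $J_1\cup J_2$ lie in it. So (5) gives $\theta(|J_1|+|J_2|)\le2q+3t$. Consequently
$$|J_1|+|J_2|\le5\delta_3n,\qquad|Y_1|-|Y_0|\le8\delta_3n .$$
Since the $e_K$ are independent in $M/Y_0$, at most $8\delta_3n$ of them are loops of $M/Y_1$.

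Let $P'$ consist of the surviving $K\in P\setminus J_2$ for which $e_K$ is not a loop. Then $|P'|\ge|P|-14\delta_3n=\Omega(\delta_2n)$. Apply Lemma 6 to $P'$. By Step 1 the result is a system, and it no longer uses the items $u'$ of these conflicts.

**Step 3: insert.** Let $A$ be the set of bundles $e'$ of the requests in $P'$. Those from twin requests have insertion type 3, and the others have type 1 or 2.

Compared with the prepared system, $g_0$ has so far grown by at least $t$, and every $g_\sigma$ has dropped by at most $2t$. Let $L$ be a flat containing the current core, of rank $|Y_0|+z$. Put $\tau=(1+\theta/2)/(1+\theta)$, so that $1-\tau\ge\theta/4$. By (5),
$$\varphi_{\theta/2}(L)=\tau\varphi_\theta(L)+(1-\tau)r(L)\ge|Y_0|+(1+\theta/2)N-2t+\theta z/4 .$$
Also $|A\setminus L|\ge|A|-z$, since $A$ is independent in $M/Y_0$.

Insert $A$. By Lemma 7, this decreases no $g_\sigma$, and afterwards $g_{\theta/2}$ exceeds its prepared value by at least $\theta|A|/4-2t$. The total gain in $\Phi$ is at least
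$$5t-4t+\frac\theta2\cdot\frac{\theta|A|}4\ge\Omega(\delta_2\theta^2n)\ge\delta_3\theta^2n.\qquad\square$$

## 7. Running time

From now on, hidden constants may depend on the $\delta_i$. Apart from its recursive calls, a round takes polynomial time. By (4) and Lemma 11, it raises $\Phi$ by $\Omega(\theta^2n)$.

Consider the rounds with $2^jD\le n<2^{j+1}D$. Taking $i=0$ in (3) gives $(1+\delta_4)^k\le n/D$. So $\theta\ge2^{-O(j+1)}$ in these rounds. By (3), at the start of any such round,
$$\Phi-7|Z|\le7D+n\sum_{i\ge0}4^{-i}(1+\delta_4)^i=O(2^jD).$$
Initially $\Phi=7|Z|$, and $\Phi$ increases from round to round. Hence there are at most $2^{O(j+1)}$ such rounds. Since $n\le|W|+r(X)$, the total number of rounds is polynomial. In particular, the procedure reaches $g_0\ge|Z|+\nu D/2$ and returns the promised packing.

Every recursive call of a round has deficiency $D'\ge D+cn\ge(1+c)D$. So calls with $2^\ell D\le D'<2^{\ell+1}D$ arise only in rounds with $j\le\ell+O(1)$. By Lemma 9, there are at most $2^{O(\ell+1)}$ such calls. For a sufficiently large constant $\gamma$, it follows that
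$$\sum_{\text{direct recursive calls}}(D/D')^\gamma\le\tfrac12 .$$
By downward induction on $D$, the recursion tree has at most $2(r(X)/D)^\gamma$ nodes. Indeed, its size is at most
$$1+\sum_{\text{direct calls}}2\big(r(X)/D'\big)^\gamma\le1+\big(r(X)/D\big)^\gamma\le2\big(r(X)/D\big)^\gamma .$$
Each node takes polynomial time, and $D\ge1$. This proves Proposition 4, and with it Theorems 1 and 2. $\blacksquare$
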